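# A short proof of the mixed spectral theorem for radial Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Li and Liu characterized the sets on which the Weyl function determines a partly known radial potential. We give a short proof that uses no inverse spectral theory. It also shows that when their completeness condition fails, uniqueness fails at every potential. The argument extends to real angular momentum and to $L^r$ potentials.

## 1. The theorem

Fix an integer $\ell\ge0$, a number $a\in(0,1]$ and a sequence $\Lambda$ of distinct positive numbers. Lebesgue spaces are real, except in condition (2) below and in its proof. Functions on subintervals of $(0,1)$ are extended by zero. Put
$$u(t)=\sqrt{\pi t/2}\,J_{\ell+1/2}(t),\qquad \phi_0(k,x)=k^{-\ell-1}u(kx).$$
For $q\in L^1(0,1)$, let $\phi_q(k,x)$ be the solution of
$$-y''+\frac{\ell(\ell+1)}{x^2}\,y+qy=k^2y$$
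with $\phi_q/\phi_0\to1$ as $x\to0$. The Weyl function is
$$m_q(k^2)=\phi_q(k,1)/\phi_q'(k,1)\in\mathbb C\cup\{\infty\}.$$
A number $\lambda$ is an eigenvalue for the boundary condition $y'(1)+\beta y(1)=0$ exactly when $m_q(\lambda)=-1/\beta$. So prescribing $m_q$ on $\Lambda$ amounts to prescribing eigenvalues from various spectra.

Call $p\in L^2(0,1)$ **determined** if $q=p$ is the only $q\in L^2(0,1)$ with $q=p$ on $(a,1)$ and $m_q=m_p$ on $\Lambda$.

**Theorem 1.** Let $\alpha_1,\dots,\alpha_{2\ell+2}$ be distinct complex numbers outside $\pm\sqrt\Lambda$. The following are equivalent.

- **(1)** Every $p\in L^2(0,1)$ is determined.
- **(1′)** At least one $p\in L^2(0,1)$ is determined.
- **(2)** The system $\{e^{ikt}:k\in\pm\sqrt\Lambda\cup\{\alpha_1,\dots,\alpha_{2\ell+2}\}\}$ is complete in $L^2(-2a,2a)$.
- **(3)** The system $\{1,x^2,\dots,x^{2\ell}\}\cup\{\cos 2kx:k\in\sqrt\Lambda\}$ is complete in $L^2(0,a)$.

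### Previous results

For $\ell=0$ the theorem is due to Horváth [H], who used transformation operators. Baranov, Belov and Poltoratski [BBP] and Makarov and Poltoratski [MP] gave short derivations of that case from a description of the de Branges functions of Schrödinger operators.

For integer $\ell$ and $L^r$ potentials, Xu, Yang and Bondarenko [XYB] proved that the analogue of (3) is sufficient, using singular transformation operators. They obtained necessity under the extra hypothesis that a certain integral operator is an isomorphism. The same hypothesis appears in [LX].

The equivalence of (1), (2) and (3) is the main result of Duan, Li and Liu [DLL, Theorems 1.1 and 1.2]. Theirs is the only proof I know for $\ell\ge1$. It uses:

- sharp eigenvalue asymptotics and Hadamard products;
- the existence theorem for potentials with two prescribed spectra [AHM];
- earlier results for $\ell=0$;
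- an interpolation construction, whose zeros are located by Rouché's theorem and the discrete Hilbert transform;
- the Borg–Marchenko theorem that $m_q$ determines $q$.

### What is new

The proof below uses none of these tools, and no transformation kernels for the perturbed equation. It needs textbook formulas for Bessel functions, the Paley–Wiener theorem, the inequalities of Hardy and Gronwall, and the contraction principle.

The plan of factoring a Wronskian through an invertible operator and then applying a contraction is Horváth's. Lemma 1 is standard [KST, S], and Lemma 2 goes back to [GR, RS, S]. Both are proved here.

The new step is Lemma 3. The effect of the potentials on a product of two solutions gains a factor $1/(1+|k|)$, which is square integrable. The Paley–Wiener theorem therefore supplies the required operator and shows that it is triangular, from which invertibility follows. This gives both directions of the theorem.

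Condition (1′) strengthens [DLL], whose proof constructs one particular pair of potentials with equal data. Section 5 contains two further extensions, which the main proof does not need.

## 2. Restating completeness

For $0<b\le a$, let $X_b$ be the space of even entire functions $F$ of exponential type at most $2b$, real on $\mathbb R$, with
$$\|F\|_X:=\|k^{2\ell+2}F\|_{L^2(0,\infty)}<\infty .$$
Put $X=X_a$, and write $\mu_n(g)=\int_0^a x^{2n}g(x)\,dx$. By the Paley–Wiener theorem, $F\in X_b$ if and only if
$$k^{2\ell+2}F(k)=\int_0^b g(x)\cos2kx\,dx,\qquad g\in L^2(0,b),\quad \mu_0(g)=\dots=\mu_\ell(g)=0. \tag{2.1}$$
The moment conditions say that the integral vanishes to order $2\ell+2$ at $k=0$. Plancherel's theorem gives $\|F\|_X=\frac{\sqrt\pi}{2}\|g\|_2$.

By (2.1), condition (3) is equivalent to

> **(U)** No nonzero $F\in X$ vanishes on $\sqrt\Lambda$.

So is condition (2). Indeed, (2) fails exactly when some nonzero entire $f$ of type at most $2a$, square integrable on $\mathbb R$, vanishes at all the exponents. Let $P(k)=\prod_j(k-\alpha_j)$. If $F$ violates (U), take $f=PF$.

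Conversely, given $f$, the entire function $E=f/P$ has type at most $2a$, vanishes on $\pm\sqrt\Lambda$, and satisfies $k^{2\ell+2}E\in L^2(\mathbb R)$. Replace $E$ by a nonzero one of the even functions $E(k)+E(-k)$ and $(E(k)-E(-k))/k$. Then replace it by a nonzero one of $E+E^*$ and $i(E-E^*)$, where $E^*(k)=\overline{E(\bar k)}$. The result violates (U).

## 3. Three lemmas

Constants $C$ may depend on $\ell$, on $a$, and on a bound for the $L^1$ norms of the potentials involved.

**Lemma 1.** The function $\phi_q(k,x)$ is even and entire in $k$, and real for real $k$. For $k\in\mathbb C$ and $0<x\le1$,
$$|\phi_q|\le \frac{Ce^{x|\operatorname{Im}k|}}{(1+|k|)^{\ell+1}},\qquad
|\phi_q-\phi_p|\le \|q-p\|_1\frac{Ce^{x|\operatorname{Im}k|}}{(1+|k|)^{\ell+2}}. \tag{3.1}$$
Moreover,
$$m_q(k^2)=m_p(k^2)\iff\int_0^1(q-p)\,\phi_p\phi_q\,dx=0. \tag{3.2}$$

*Proof.* Put $\rho(x)=x/(1+|k|x)$ and $\omega(x)=\rho(x)^{\ell+1}e^{x|\operatorname{Im}k|}$. The function $\rho$ is increasing and is at most $1/(1+|k|)$ on $(0,1]$.

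Let $w(t)=\sqrt{\pi t/2}\,H^{(1)}_{\ell+1/2}(t)$. The behavior of Bessel functions at $0$ and $\infty$ gives, for $\operatorname{Im}k\ge0$ and $k\neq0$,
$$|u(kx)|\le C|k\rho(x)|^{\ell+1}e^{x\operatorname{Im}k},\qquad |w(kx)|\le C|k\rho(x)|^{-\ell}e^{-x\operatorname{Im}k}.$$
The solution of the equation with $q=0$ that has value $0$ and derivative $1$ at $x=y$ is
$$G(x,y)=\frac{u(ky)w(kx)-u(kx)w(ky)}{ik}.$$
Like $\phi_0$, it is even and entire in $k$ and real for real $k$. Since $2\ell+1>0$, the bounds above give, for all $k$ and $0<y\le x\le 1$,
$$|\phi_0(k,x)|\le C\omega(x),\qquad |G(x,y)|\,\omega(y)\le C\rho(y)\,\omega(x).$$

Now iterate the equation
$$\phi_q(x)=\phi_0(x)+\int_0^xG(x,y)q(y)\phi_q(y)\,dy.$$
The $n$th term of the resulting series is at most $C\omega(x)\big(C\int_0^x|q|\big)^n/n!$. So the series converges locally uniformly in $k$, its sum is the solution $\phi_q$, and $|\phi_q|\le C\omega$. Subtracting the equations for $q$ and $p$ shows that $d=|\phi_q-\phi_p|/\omega$ satisfies
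$$d(x)\le \frac{C\|q-p\|_1}{1+|k|}+C\int_0^x|q(y)|\,d(y)\,dy.$$
Gronwall's inequality completes the proof of (3.1).

The Wronskian $W=\phi_q'\phi_p-\phi_q\phi_p'$ has the integrable derivative $(q-p)\phi_p\phi_q$, so $W(0+)$ exists. This limit is zero. Otherwise $(\phi_q/\phi_p)'=W/\phi_p^2\sim cx^{-2\ell-2}$ with $c\ne0$, which contradicts $\phi_q/\phi_p\to1$. So the integral in (3.2) equals $W(1)$, which vanishes exactly when the two Weyl functions agree. ∎

For $h\in L^2(0,a)$, define the entire function
$$Bh(k)=\int_0^a h(x)\,\phi_0(k,x)^2\,dx .$$

**Lemma 2.**

- (i) $B$ is injective.
- (ii) $k^{2\ell+2}Bh(k)\to\frac12\int_0^ah$ as $k\to+\infty$. If $\int_0^ah=0$, then $Bh\in X$.
- (iii) There is a bounded linear map $T:X\to L^2(0,a)$ such that $BTF=F$, and $TF=0$ on $(b,a)$ whenever $F\in X_b$.

*Proof.* The classical series [W, §5.4]
$$J_\nu(t)^2=\sum_{j\ge0}\frac{(-1)^j\,\Gamma(2j+2\nu+1)\,(t/2)^{2j+2\nu}}{j!\,\Gamma(j+2\nu+1)\,\Gamma(j+\nu+1)^2}, \tag{3.3}$$
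with $\nu=\ell+\frac12$ and $n=j+\ell+1$, gives
$$k^{2\ell+2}Bh(k)=\sum_{n>\ell}s(n)\,\mu_n(h)\,\frac{(-1)^n(2k)^{2n}}{(2n)!},\qquad s(n)=-\frac12\prod_{j=1}^{\ell}\frac{j-n}{j+n}. \tag{3.4}$$
If $Bh=0$, then $x^{2\ell+2}h$ is orthogonal to all polynomials in $x^2$, so $h=0$. This proves (i).

For the other parts we multiply moments by $s(n)$ or by $1/s(n)$. Write the partial fraction expansions
$$s(n)=d_0+\sum_{j=1}^\ell\frac{d_j}{2n+2j},\qquad \frac1{s(n)}=c_0+\sum_{j=1}^\ell\frac{c_j}{2n-2j}.$$
For an integer $j$, put $S_jf(x)=x^{2j-1}\int_x^at^{-2j}f(t)\,dt$. By Fubini's theorem,
$$\mu_n(S_jf)=\frac{\mu_n(f)}{2n+2j}\qquad(n\ge0,\ n+j>0).$$

(ii) For $j\ge1$ we have $|S_jh(x)|\le\int_x^a|h(t)|\,dt/t$, which is in $L^2$ by Hardy's inequality. So $g=d_0h+\sum_{j=1}^\ell d_jS_jh$ lies in $L^2(0,a)$, and $\mu_n(g)=s(n)\mu_n(h)$ for all $n\ge0$. Since $s(0)=-\frac12$ and $s(1)=\dots=s(\ell)=0$, formula (3.4) becomes
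$$k^{2\ell+2}Bh(k)=\frac12\int_0^ah\,dx+\int_0^ag(x)\cos2kx\,dx .$$
Now use the Riemann–Lebesgue lemma and (2.1).

(iii) Given $F\in X_b$, take $g$ from (2.1) and set
$$TF=c_0g+\sum_{j=1}^\ell c_jS_{-j}g .$$
This function vanishes on $(b,a)$. For $1\le j\le\ell$ we have $\mu_j(g)=0$, so
$$|S_{-j}g(x)|=x^{-2j-1}\Big|\int_0^xt^{2j}g(t)\,dt\Big|\le\frac1x\int_0^x|g(t)|\,dt .$$
Hence $T$ is bounded, by Hardy's inequality. Finally, $s(n)\mu_n(TF)=\mu_n(g)$ for $n>\ell$. Comparing (3.4) with the Taylor series of (2.1) gives $BTF=F$. ∎

**Lemma 3.** Fix $p\in L^2(0,1)$. For each $q\in L^2(0,1)$ there is a bounded invertible operator $A_q$ on $L^2(0,a)$ such that
$$\int_0^a h\,\phi_p\phi_q\,dx=BA_qh\qquad\text{for all }h\in L^2(0,a). \tag{3.5}$$
These operators satisfy $\|A_q-A_{\tilde q}\|\le C\|q-\tilde q\|_1$.

*Proof.* Put
$$R_qh(k)=\int_0^ah\,(\phi_p\phi_q-\phi_0^2)\,dx.$$
If $h=0$ on $(b,a)$, then (3.1) gives
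$$|R_qh(k)|\le C\|h\|_1\frac{e^{2b|\operatorname{Im}k|}}{(1+|k|)^{2\ell+3}} .$$
Since $1/(1+k)$ is square integrable on $(0,\infty)$, it follows that
$$R_qh\in X_b,\qquad \|R_qh\|_X\le C\|h\|_1. \tag{3.6}$$
The same estimate applied to $\phi_p(\phi_q-\phi_{\tilde q})$ gives
$$\|(R_q-R_{\tilde q})h\|_X\le C\|q-\tilde q\|_1\|h\|_1.$$

Define $A_q=I+TR_q$. The Lipschitz bound follows from the last inequality. Also $BA_q=B+R_q$, which is (3.5).

To invert $A_q$, cut $(0,a)$ into $N$ consecutive intervals of length $a/N$. Let $P_j$ be multiplication by the indicator of the $j$th interval. By (3.6) and Lemma 2(iii), $P_iTR_qP_j=0$ for $i>j$, and
$$\|TR_qP_jh\|_2\le C\|P_jh\|_1\le C\sqrt{a/N}\,\|P_jh\|_2 .$$
Choose $N$ with $C\sqrt{a/N}<1$. Then $A_q$ is a triangular $N\times N$ block matrix whose diagonal blocks are invertible by the Neumann series. Hence $A_q$ is invertible. ∎

## 4. Proof of Theorem 1

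Clearly (1) implies (1′). By Section 2, it remains to prove (U) ⇒ (1) and (1′) ⇒ (U).

Fix any $p\in L^2(0,1)$. The potentials that agree with $p$ on $(a,1)$ are $p+h$ with $h\in L^2(0,a)$. By (3.2) and (3.5),
$$m_{p+h}=m_p\ \text{on }\Lambda\iff BA_{p+h}h=0\ \text{on }\sqrt\Lambda. \tag{4.1}$$

**If (U) holds, then $p$ is determined.** Suppose $h$ satisfies the conditions in (4.1), and put $f=A_{p+h}h$. The set $\Lambda$ is infinite, because a complete system is infinite.

If $\Lambda$ is bounded, then $Bf=0$ by the identity theorem. If $\Lambda$ is unbounded, let $k\to\infty$ along $\sqrt\Lambda$ in Lemma 2(ii). This gives $\int_0^a f=0$, so $Bf\in X$, and $Bf=0$ by (U). In both cases $h=0$, since $B$ and $A_{p+h}$ are injective.

**If (U) fails, then $p$ is not determined.** Take a nonzero $F\in X$ that vanishes on $\sqrt\Lambda$. We solve $A_{p+h}h=\varepsilon TF$ for small $\varepsilon>0$. This is the fixed point equation
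$$h=\Phi(h):=A_p^{-1}\big(\varepsilon TF-(A_{p+h}-A_p)h\big).$$
We have
$$A_p\big(\Phi(\tilde h)-\Phi(h)\big)=(A_{p+h}-A_p)(h-\tilde h)+(A_{p+h}-A_{p+\tilde h})\tilde h .$$
By Lemma 3, $\Phi$ has Lipschitz constant at most $C\|A_p^{-1}\|\delta$ on the ball $\|h\|_2\le\delta$, for any $\delta\le1$. Choose $\delta$ so that this constant is at most $\frac12$. Then choose $\varepsilon>0$ so that $\|\Phi(0)\|_2\le\delta/2$.

Now $\Phi$ is a contraction of the ball into itself. Its fixed point $h$ satisfies $BA_{p+h}h=\varepsilon F$. Thus $h\neq0$, and $m_{p+h}=m_p$ on $\Lambda$ by (4.1). ∎

## 5. Two extensions

### Real angular momentum

For non-integer $\ell$, the papers [DLL] and [LX] give sufficient conditions only. Our argument gives an exact criterion.

**Theorem 2.** Let $\ell>-\frac12$ be real, and put $v(t)=\sqrt t\,J_{2\ell+3/2}(2t)$. If $\{v(kx):k\in\sqrt\Lambda\}$ is complete in $L^2(0,a)$, then every $p\in L^2(0,1)$ is determined. Otherwise none is.

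*Proof.* Keep the definition of $X_b$. In place of (2.1), use the Paley–Wiener theorem for the Hankel transform [G]. For the order $2\ell+\frac32$, it states that $F\in X_b$ if and only if
$$k^{2\ell+2}F(k)=\int_0^bg(x)v(kx)\,dx\quad(k>0)\qquad\text{for some }g\in L^2(0,b).$$
By the Hankel–Plancherel theorem, $\|F\|_X$ is a constant multiple of $\|g\|_2$. So the completeness condition is (U).

Lemma 1, Lemma 3 and the two arguments in Section 4 use the integrality of $\ell$ only through Lemma 2. It suffices to prove that lemma for real $\ell$.

With $n=j+\ell+1$, the Bessel series, (3.3) and the duplication formula give
$$v(t)=\sum_{j\ge0}\frac{(-1)^jt^{2n}}{j!\,\Gamma(n+\ell+\frac32)},\qquad u(t)^2=\sum_{j\ge0}\frac{(-1)^jM(n)\,t^{2n}}{j!\,\Gamma(n+\ell+\frac32)},$$
where
$$M(z)=\frac{\sqrt\pi}{2}\,\frac{\Gamma(z)\,\Gamma(z+\ell+\frac32)}{\Gamma(z+\frac12)\,\Gamma(z+\ell+1)} .$$
Since $M(n)\ne0$, part (i) follows as before. On $(0,\infty)$ the function $u$ is bounded, and $u(t)=\sin(t-\ell\pi/2)+o(1)$ at infinity. Dominated convergence and the Riemann–Lebesgue lemma give the limit in (ii).

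Put $\hat h(z)=\int_0^a h(x)x^{2z}\,dx$. Let $\mathcal H$ consist of the functions in the Hardy space $H^2(\operatorname{Re}z>-\frac14)$ that are real on the real axis. The substitution $x=be^{-y}$ and the half-plane Paley–Wiener theorem show that $h\mapsto b^{-2z}\hat h$ is an isomorphism of $L^2(0,b)$ onto $\mathcal H$.

The function $zM(z)/(z+1)$ has no zeros or poles in $\operatorname{Re}z\ge-\frac14$. By Stirling's formula it tends to $\sqrt\pi/2$ at infinity there, so it and its reciprocal are bounded. Also, multiplication by $(z+1)/z$ maps $\{f\in\mathcal H:f(0)=0\}$ isomorphically onto $\mathcal H$.

Hence, for every $b\le a$, the single relation $\hat g=M\hat h$ defines an isomorphism $h\mapsto g$ from $\{h\in L^2(0,b):\int h=0\}$ onto $L^2(0,b)$. Integrating the two series term by term gives
$$k^{2\ell+2}Bh(k)=\int_0^bg(x)v(kx)\,dx .$$
So $B$ maps the mean-zero functions in $L^2(0,b)$ isomorphically onto $X_b$. This proves the rest of (ii). Taking $T$ to be the inverse for $b=a$ proves (iii). ∎

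### Potentials in $L^r$

For positive $\Lambda$, the next result removes the extra hypothesis of [XYB] for all $1<r<\infty$.

**Theorem 3.** Let $\ell\ge0$ be an integer and $1<r<\infty$. Define "determined" with $L^r$ in place of $L^2$. If no nonzero $g\in L^r(0,a)$ annihilates the system in (3), then every $p\in L^r(0,1)$ is determined. Otherwise none is.

*Proof.* Define $X_b$ by (2.1) with $g\in L^r(0,b)$, and give it the norm $\|g\|_r$. The stated condition is then (U). Lemma 1 uses only $L^1$ norms. Lemma 2 is unchanged, because Hardy's inequalities hold in $L^r$.

In Lemma 3, $R_qh$ has the form (2.1) with some $g\in L^2(0,b)$ whose cosine transform is bounded by $C\|h\|_1/(1+k)$. The Hausdorff–Young inequality gives $\|g\|_r\le C_r\|h\|_1$ for $2\le r<\infty$. Hölder's inequality extends this to $r<2$. So (3.6) holds, and the bound for $R_q-R_{\tilde q}$ follows in the same way. The factor $\sqrt{a/N}$ becomes $(a/N)^{1-1/r}$, and Section 4 applies with $L^r$ norms. ∎
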